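\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}

\begin{document}
\title{Cross-intersecting families and thickness of set systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family $\cH$ of sets is called $q$-thick if, roughly speaking, any point of any member can be exchanged in $q-1$ ways. No symmetry or product structure is assumed. Examples are flag complexes in which every ridge lies in at least $q$ facets, and the low levels of arbitrary hereditary families. Let $\cA,\cB\subseteq\cH$ be cross-$t$-intersecting with $|\cA||\cB|$ as large as possible. We prove that if $q\ge\max\{t+1,4\}$, then $|\cA||\cB|$ is the square of the size of a largest $t$-star. The condition $q\ge t+1$ is best possible. In the range $q\ge 5$, $t\le (q-1)(q-4)/6$, where stars need no longer be optimal, we prove a complete intersection theorem: there are a set $S$ and integers $a,b$ with $a+b=|S|-t$ such that
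\[
\cA=\{H\in\cH:|S\setminus H|\le a\},\qquad \cB=\{H\in\cH:|S\setminus H|\le b\}.
\]
This yields Erd\H{o}s--Ko--Rado and Hilton type theorems for buildings, polygon dissections, graph colourings and hereditary families.

\medskip\noindent\emph{Keywords:} intersecting family, cross-intersecting family, thick system, flag complex, Erd\H{o}s--Ko--Rado theorem
\end{abstract}

\section{Introduction}

Two families $\cA$ and $\cB$ of sets are \emph{cross-$t$-intersecting} if $|A\cap B|\ge t$ for all $A\in\cA$ and $B\in\cB$. When $\cA=\cB$, the family is \emph{$t$-intersecting}. Inside a given family $\cH$, the simplest examples are the \emph{$t$-stars}, which consist of all members containing a fixed $t$-set. Erd\H{o}s, Ko and Rado \cite{EKR} showed that $t$-stars are the largest $t$-intersecting families of $r$-subsets of a large set. Ahlswede and Khachatrian \cite{AK1} found the largest families for all parameters.

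Hilton \cite{Hi} determined the largest total size of $m$ pairwise cross-intersecting families of $r$-sets. Wang and Zhang \cite{WZ} extended this to every symmetric system. They consider pairs $(X,\mathfrak p)$, where $\mathfrak p$ is the family of independent sets of a graph on $X$, that is, a flag complex. If the graph is connected and vertex-transitive, the largest total size is $\max\{|X|,m\,\alpha(X,\mathfrak p)\}$, where $\alpha(X,\mathfrak p)$ is the independence number.

That theorem leaves three questions. It takes $\alpha$ as given, it requires symmetry, and for small $m$ it gives no sharp information on the product of the sizes. Exact answers for $t$-intersection have mostly been obtained one structure at a time, by shifting or by eigenvalues. The model case is the set $[q]^n$ of words of length $n$, where a word $x$ is identified with $\{(i,x_i):i\in[n]\}$.

\begin{theorem}[Ahlswede and Khachatrian \cite{AK2}; Frankl and Tokushige \cite{FT}]\label{words}
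If $q\ge t+1$ and $n\ge t$, then a $t$-intersecting family in $[q]^n$ has at most $q^{n-t}$ members.
\end{theorem}

For $q\le t$ this fails. In $[q]^{t+2}$, the words differing from a fixed word in at most one position form a $t$-intersecting family of size $1+(t+2)(q-1)>q^2$. Pach and Tardos \cite{PT} proved the product version of Theorem \ref{words} for alphabets with more than $t+1$ letters. They conjectured that for smaller alphabets, of size at least three, the optimal pairs are Hamming balls. For products of families of $r$-sets in the range where stars are optimal, see Zhang and Wu \cite{ZW}.

Much less is known without symmetry. Chv\'atal's conjecture on intersecting subfamilies of a hereditary family was proved recently \cite{CLL,EFF}, but it concerns $t=1$ and all levels together. Olarte, Santos, Spreer and Stump \cite{OSSS} conjectured that stars are the largest intersecting families of facets in a pure flag complex whose ridges each lie in at least two facets. Borg \cite{B1,B2} posed conjectures on $t$-intersecting families in the levels of a hereditary family and in families of signed sets. Kupavskii \cite{Ku} obtained the former up to constant and logarithmic factors.

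We shall show that, for $t\ge3$, Theorem \ref{words} and its product version follow from a local exchange property alone, with the same threshold $q\ge t+1$.

By a \emph{system} we mean a finite family $\cH$ of finite sets. Let $r$ be the largest size of a member. Two points, possibly equal, are \emph{compatible} if some member contains both. We write $A-v+w$ for $(A\setminus\{v\})\cup\{w\}$.

\begin{definition}\label{thick}
Let $q\ge2$ be an integer. The system $\cH$ is \emph{$q$-thick} if the following holds. Let $v$ be a point and let $\cU$ be a family of members containing $v$. For each $A\in\cU$, let $Z_A$ be a set of at most $2r$ points, all compatible with $v$. Then at least $(q-1)|\cU|$ members of $\cH$ have the form $A-v+w$ with $A\in\cU$ and $w\notin A\cup Z_A$.
\end{definition}

There are two basic sources of thick systems.

\begin{example}\label{ex1}
Suppose that $\cH$ satisfies the following condition.
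\begin{itemize}
\item[(R)] Whenever $v\in A\in\cH$, there are at least $q-1$ points $w$ incompatible with $v$ such that $A-v+w\in\cH$.
\end{itemize}
Such a point $w$ lies outside $A\cup Z_A$. It is the only point of $A-v+w$ incompatible with $v$, so different pairs $(A,w)$ give different members. Hence $\cH$ is $q$-thick. In particular, $[q]^n$ is $q$-thick.
\end{example}

\begin{example}\label{ex2}
Let $\mathcal D$ be a hereditary family whose maximal members all have size at least $(q+2)r$, and let $\cH$ consist of its members of size $r$. Extending $A$ to a maximal member gives at least $(q-1)r$ choices of $w$ outside $A\cup Z_A$. Each resulting set arises from at most $r$ pairs $(A,w)$. Hence $\cH$ is $q$-thick.
\end{example}

Let $\Delta=\Delta_t(\cH)$ be the size of a largest $t$-star in $\cH$. We always assume $t\ge1$ and $\Delta>0$. A cross-$t$-intersecting pair $(\cA,\cB)$ in $\cH$ is \emph{optimal} if $|\cA||\cB|$ is maximum. Thus an optimal pair satisfies $|\cA||\cB|\ge\Delta^2$.

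In Section 2 we show that an optimal pair depends only on one set of mutually compatible points. Section 3 contains the two main results, Theorems \ref{complete} and \ref{star}, and a Hilton type consequence. Section 4 treats some classical systems.

The exchange in Lemma \ref{popular} goes back to the generating set method of \cite{AK1}; see also \cite{GMPS,ZW}. The closest earlier work is that of Pach and Tardos \cite{PT}. They used such an exchange in a product of alphabets to show that every relevant coordinate has a dominant letter, and then bounded the number of relevant coordinates. Here there are no coordinates, and the members are not uniformly distributed over the relevant points. Lemma \ref{compare} replaces the product structure by a comparison with the average star.

\section{Cross-intersecting families of thick systems}

Throughout Sections 2 and 3, $\cH$ is $q$-thick with $q\ge4$, we put $c=q-1$, and $(\cA,\cB)$ is an optimal pair unless stated otherwise.

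Call a point $v$ \emph{essential} if there are $A\in\cA$ and $B\in\cB$ with
\[
v\in A\cap B\quad\text{and}\quad |A\cap B|=t.
\]
Let $\cA_v$ and $\cB_v$ be the families of all $A$ and all $B$, respectively, that occur in such a pair for $v$. Let $S$ be the set of essential points.

\begin{lemma}\label{popular}
For every $v\in S$ we have $|\cA_v|\ge(1-1/c)|\cA|$ and $|\cB_v|\ge(1-1/c)|\cB|$.
\end{lemma}

\begin{proof}
Put $\alpha=|\cA_v|/|\cA|>0$ and $\beta=|\cB_v|/|\cB|>0$. For each $A\in\cA_v$ choose $Z_A\in\cB$ with $v\in Z_A$ and $|A\cap Z_A|=t$. Thickness gives a family $\mathcal N$ of at least $c|\cA_v|$ members $A-v+w$ with $A\in\cA_v$ and $w\notin A\cup Z_A$. Such a member meets $Z_A$ in only $t-1$ points, so $\mathcal N\cap\cA=\emptyset$.

If $A\in\cA_v$ and $B\in\cB\setminus\cB_v$, then $v\notin B$ or $|A\cap B|>t$. Hence $\cA\cup\mathcal N$ and $\cB\setminus\cB_v$ are cross-$t$-intersecting, and optimality gives $(1+c\alpha)(1-\beta)\le1$. Rearranging, and exchanging the roles of the two families, we obtain
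\[
\frac1\beta\le1+\frac1{c\alpha},\qquad \frac1\alpha\le1+\frac1{c\beta}.
\]
So $y=\max\{1/\alpha,1/\beta\}$ satisfies $y\le1+y/c$, that is, $y\le c/(c-1)$.
\end{proof}

\begin{lemma}\label{trace}
We have $|A\cap B\cap S|\ge t$ for all $A\in\cA$ and $B\in\cB$.
\end{lemma}

\begin{proof}
Otherwise take a counterexample with $|A\cap B|$ minimum. There is a point $v\in(A\cap B)\setminus S$. Thickness, with $\cU=\{A\}$ and $Z_A=B$, gives a member $A'=A-v+w$ with $w\notin B$. Since $v$ is not essential, $A\setminus\{v\}$ meets every member of $\cB$ in at least $t$ points. By optimality, $A'\in\cA$. But $A'\cap B=(A\cap B)\setminus\{v\}$, which contradicts the choice of the counterexample.
\end{proof}

Write $s=|S|$ and $k=s-t\ge0$. For $H\in\cH$ put $M(H)=S\setminus H$, and say that $H$ \emph{misses} the points of $M(H)$. By Lemma \ref{trace} and optimality,
\begin{equation}\label{dual}
\cA=\{H\in\cH:\ |M(H)\cup M(B)|\le k\text{ for all }B\in\cB\},
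\end{equation}
and the same holds with $\cA$ and $\cB$ exchanged. Lemma \ref{popular} implies that
\begin{equation}\label{miss}
\text{each point of $S$ is missed by at most a fraction $1/c$ of $\cA$, and of $\cB$.}
\end{equation}
In particular, the average of $|M(H)|$ over either family is at most $s/c$.

For $M\subseteq S$, let $N(M)$ be the number of $H\in\cH$ with $M(H)=M$.

\begin{lemma}\label{growth}
The points of $S$ are mutually compatible, and $N(M\cup\{v\})\ge cN(M)$ whenever $M\subseteq S$ and $v\in S\setminus M$.
\end{lemma}

\begin{proof}
By (\ref{miss}), each point of $S$ lies in at least two thirds of the members of $\cA$. So any two of them lie in a common member, and $s\le3r/2$. We may therefore apply Definition \ref{thick} to $\cU=\{H:M(H)=M\}$ with every $Z_H$ equal to $S$. All the resulting members miss exactly $M\cup\{v\}$.
\end{proof}

These lemmas already show that, for every $t$, words have the densest cross-$t$-intersecting pairs among all $q$-thick systems.

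\begin{theorem}\label{junta}
Let $\cH$ be $q$-thick with $q\ge4$, and let $(\cA,\cB)$ be optimal. There is a set $S$ of mutually compatible points such that membership of $H$ in $\cA$ and in $\cB$ depends only on $H\cap S$. Moreover, there are cross-$t$-intersecting families $\cA',\cB'\subseteq[q]^{s}$, where $s=|S|$, with
\[
\frac{|\cA|}{|\cH|}\le\frac{|\cA'|}{q^s},\qquad \frac{|\cB|}{|\cH|}\le\frac{|\cB'|}{q^s}.
\]
\end{theorem}

\begin{proof}
The first assertion follows from (\ref{dual}) and Lemma \ref{growth}. Choose $H\in\cH$ uniformly and reveal $H\cap S$ one point at a time. By Lemma \ref{growth}, each point belongs to $H$ with conditional probability at most $1/q$. So $H$ can be coupled with a uniform word $x\in[q]^S$ in such a way that $x_v=1$ for all $v\in H\cap S$.

Let $\cA'$ consist of the words equal to $1$ on $A\cap S$ for some $A\in\cA$, and define $\cB'$ in the same way. The coupling gives the two inequalities. The families $\cA'$ and $\cB'$ are cross-$t$-intersecting by Lemma \ref{trace}.
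\end{proof}

\section{Optimal pairs of thick systems}

Let $W_m$ be the number of members of $\cH$ that miss exactly $m$ points of $S$. Summing the inequality of Lemma \ref{growth} gives
\begin{equation}\label{levels}
(m+1)W_{m+1}\ge c(s-m)W_m\qquad(0\le m<s).
\end{equation}
Equivalently, the numbers $\theta_m=W_m/\bigl(\binom sm c^m\bigr)$ are nondecreasing in $m$.

Let $\sigma$ be the average size of the $t$-stars whose defining $t$-set lies in $S$. Then $0<\sigma\le\Delta$, and
\begin{equation}\label{sigma}
\sigma=\sum_{m=0}^kW_m\frac{\binom{s-m}{t}}{\binom st}=\sum_{m=0}^k\theta_m\binom km c^m .
\end{equation}
Since the pair is optimal,
\begin{equation}\label{opt}
|\cA||\cB|\ge\Delta^2\ge\sigma^2 .
\end{equation}

\begin{lemma}\label{compare}
Let $g(0),\dots,g(k)$ be nonnegative numbers. Suppose that, for some integer $j\ge 0$, we have $g(m)\ge1$ for $m<j$ and $g(m)=0$ for $m>j$. If
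\[
q^{-k}\sum_{m=0}^kg(m)\binom smc^m\le x\le1,
\]
then $\sum_{m=0}^kg(m)W_m\le x\sigma$.
\end{lemma}

\begin{proof}
We may assume $j\le k$. Put $e_m=c^m\bigl(g(m)\binom sm-x\binom km\bigr)$. Then $\sum_me_m\le0$. Also $e_m\ge0$ for $m<j$, and $e_m\le0$ for $m>j$. Since $\theta_m$ is nondecreasing, (\ref{sigma}) gives
\[
\sum_{m=0}^kg(m)W_m-x\sigma=\sum_{m=0}^k\theta_me_m\le\theta_j\sum_{m=0}^ke_m\le0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{size}
Let $\cF$ be $\cA$ or $\cB$, and let $x\le1$. Each of the following conditions implies $|\cF|\le x\sigma$.
\begin{enumerate}
\item[\rm(i)] Every member of $\cF$ misses at most $a$ points, and
\[
x\ge q^{-k}\sum_{m\le a}\binom smc^m .
\]
\item[\rm(ii)] The members of $\cF$ miss at most $\mu$ points on average, $j$ is the integer with $j-1\le\mu<j$, and
\[
x\ge\frac1{(j-\mu)q^k}\sum_{m<j}(j-m)\binom smc^m .
\]
\item[\rm(iii)] $x\ge K^s/q^k$, where $K=\dfrac{c}{c-1}\bigl(c(c-1)\bigr)^{1/c}$.
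\end{enumerate}
\end{lemma}

\begin{proof}
No member of $\cF$ misses more than $k$ points. For (i), apply Lemma \ref{compare} to the indicator function of $m\le a$.

Now suppose that the average number of missed points is at most $\mu$. For $\eta\ge1$ put
\[
g(m)=\max\{0,\,1+\eta(\mu-m)\}.
\]
Then $g(m)\ge1$ for $m\le\lfloor\mu\rfloor$ and $g(m)=0$ for $m\ge\lfloor\mu\rfloor+2$, so $g$ has the shape required in Lemma \ref{compare}. Furthermore,
\[
|\cF|\le\sum_{H\in\cF}g(|M(H)|)\le\sum_{m=0}^kg(m)W_m .
\]
The choice $\eta=1/(j-\mu)$ gives (ii). For (iii), take $\mu=s/c$, $z=c(c-1)$ and $\eta=\ln z>1$. Then $g(m)\le z^{\mu-m}$, and hence
\[
\sum_{m=0}^k g(m)\binom smc^m\le z^{s/c}(1+c/z)^s=K^s .\qedhere
\]
\end{proof}

We shall use the identity $K^c=c(c-1)\bigl(c/(c-1)\bigr)^c$. Its last factor decreases with $c$, so
\begin{equation}\label{K}
K^c\le\tfrac{256}{81}\,c(c-1)\qquad(c\ge4).
\end{equation}

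From now on, $a$ and $b$ denote the largest numbers of points missed by a member of $\cA$ and of $\cB$, respectively. Put
\[
\cH_i(S)=\{H\in\cH:|S\setminus H|\le i\}.
\]
If $i+j\le k$, then $\cH_i(S)$ and $\cH_j(S)$ are cross-$t$-intersecting. Our first main result says that every optimal pair has this form.

\begin{theorem}\label{complete}
Let $\cH$ be $q$-thick with $q\ge5$, and let $(\cA,\cB)$ be an optimal cross-$t$-intersecting pair. Then the set $S$ of essential points satisfies
\[
|S|<t+\frac{3t}{q-4}.
\]
If moreover $t\le(q-1)(q-4)/6$, then there are integers $a,b\ge0$ with $a+b=|S|-t$ such that
\[
\cA=\cH_a(S)\quad\text{and}\quad\cB=\cH_b(S).
\]
\end{theorem}

\begin{proof}
By (\ref{K}), $K^c<q^3$. If $(c-3)k\ge3t$, then $3s/c\le k$ and so $K^s<q^k$. Lemma \ref{size}(iii) then gives $|\cA|<\sigma$ and $|\cB|<\sigma$, contrary to (\ref{opt}). Thus $k<3t/(c-3)$, which is the first assertion.

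Now let $6t\le c(c-3)$, so that $k<c/2$. Suppose that $a+b>k$. Since $a,b\le k$, both are positive. Fix $B\in\cB$ missing $b$ points. By (\ref{miss}), the fraction of members of $\cA$ that miss a point of $M(B)$ is at most $b/c<1/2$. By (\ref{dual}), every other member of $\cA$ misses at most $k-b$ points. The same argument applies to $\cB$, so
\[
|\cA|<2|\cH_{k-b}(S)|,\qquad|\cB|<2|\cH_{k-a}(S)|.
\]
For $m\le k-b$ we have $m+1\le k$ and $s-m\ge t+1\ge2$. Hence (\ref{levels}) gives $W_{m+1}\ge(2c/k)W_m\ge4W_m$, and therefore
\[
|\cH_{k-b+1}(S)|\ge4|\cH_{k-b}(S)|.
\]
As $(k-b+1)+(k-a)\le k$, the families $\cH_{k-b+1}(S)$ and $\cH_{k-a}(S)$ are cross-$t$-intersecting. Their product exceeds $|\cA||\cB|$, a contradiction.

So $a+b\le k$. Then $\cA\subseteq\cH_a(S)$ and $\cB\subseteq\cH_{k-a}(S)$, and optimality forces equality in both inclusions. This proves the theorem, with $k-a$ in the role of $b$.
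\end{proof}

Our second main result gives the range in which stars are optimal. By the example after Theorem \ref{words}, the condition $q\ge t+1$ cannot be weakened.

\begin{theorem}\label{star}
Let $\cH$ be $q$-thick with $q\ge\max\{t+1,4\}$. If $\cA,\cB\subseteq\cH$ are cross-$t$-intersecting, then
\[
|\cA||\cB|\le\Delta_t(\cH)^2 .
\]
Equality implies one of the following:
\begin{enumerate}
\item[\rm(i)] $\cA=\cB$ is a largest $t$-star;
\item[\rm(ii)] $q=t+1$ and $\cA=\cB=\cH_1(S)$ for some set $S$ of $t+2$ points.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that the pair is optimal. If $k=0$, then (\ref{dual}) shows that both families equal the star of $S$, and (i) holds. Let $k\ge1$. We show that either (ii) holds and $|\cA||\cB|\le\sigma^2$, or $|\cA||\cB|<\sigma^2$. The latter contradicts (\ref{opt}).

Since $t\le c$, we have $s\le c+k$, and the members of either family miss at most $1+k/c$ points on average. In the estimates from Lemma \ref{size} we may replace $s$ by $c+k$.

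\medskip\noindent\emph{Case 1: $k\in\{1,2\}$.}
Suppose first that $a+b>k$. By symmetry we may assume $a=k$ and $b\ge1$. By (\ref{dual}), all the sets $M(B)$ with $B\in\cB$ lie in one $k$-set. So (\ref{miss}) gives
\[
N(\emptyset)\ge(1-k/c)|\cB|\ge|\cB|/3 .
\]
Let $v$ be missed by some member of $\cB$. By (\ref{dual}) with the families exchanged, $\cB$ contains every $H$ with $M(H)=\{v\}$. By Lemma \ref{growth} there are at least $cN(\emptyset)\ge|\cB|$ such members, contrary to (\ref{miss}). Hence $a+b\le k$.

If $a=0$, then $|\cA|\le W_0=\theta_0\le\sigma/q^k$ by (\ref{sigma}). The total size $\binom st\sigma$ of the stars defined inside $S$ counts every member of $\cB$ at least once. It counts the members containing $S$, of which there is at least one, more than once. Hence
\[
|\cB|<\binom st\sigma\le(t+1)^k\sigma\le q^k\sigma ,
\]
and $|\cA||\cB|<\sigma^2$. The case $b=0$ is symmetric.

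The remaining possibility is $k=2$ and $a=b=1$. Then $\cA=\cB=\cH_1(S)$ by optimality, and Lemma \ref{size}(i) gives
\[
|\cA|\le\frac{1+(t+2)c}{1+(c+2)c}\,\sigma .
\]
This is less than $\sigma$ unless $t=c$, in which case (ii) holds.

\medskip\noindent\emph{Case 2: $k\ge3$ and $c\ge4$.}
We show that both families are smaller than $\sigma$. For $k=3$, use Lemma \ref{size}(ii) with $\mu=1+3/c$ and
\[
x=\frac{2+(c+3)c}{(1-3/c)(c+1)^3}=\frac{c(c+2)}{(c-3)(c+1)^2}<1 .
\]
Next put $P_k=3+2(c+k)c+\binom{c+k}{2}c^2$. Then
\[
q^4-P_4=\tfrac12\,(c^4+c^3-4c^2-8c-4)>0,\qquad P_5\le\tfrac97P_4 .
\]
For $k=4$, use Lemma \ref{size}(ii) with $\mu=2$ and $x=P_4/q^4<1$. For $k=5$, use it with $\mu=9/4$ and $x=4P_5/(3q^5)<12/(7q)<1$.

For $k\ge6$, use Lemma \ref{size}(iii). Since $c(c-1)\le2^c$, we have $K/q\le2c/(c^2-1)\le32/(15c)<1$. Together with (\ref{K}), this gives
\[
\frac{K^{c+k}}{q^k}\le\frac{256}{81}\Bigl(\frac{32}{15}\Bigr)^6\frac{c-1}{c^5}<300\cdot\frac3{4^5}<1 .
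\]

\medskip\noindent\emph{Case 3: $k\ge3$ and $c=3$.}
Here $K^3=81/4$ and $K<2.73$. For $k\ge8$,
\[
\frac{K^{3+k}}{4^k}\le\frac{81}{4}\,(0.6825)^8<1,
\]
so Lemma \ref{size}(iii) applies to both families. For $3\le k\le7$, Lemma \ref{size}(ii) gives the following values.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
k&3&4&5&6&7\\ \hline
\mu&5/3&2&8/3&3&10/3\\
x&\frac{60}{64}&\frac{234}{256}&\frac{909}{1024}&\frac{3001}{4096}&\frac{6216}{16384}
\end{array}
\]
The listed $\mu$ is at least $s/3$, and we are done, except when $t=3$ and $k\in\{3,4\}$. Assume that we are in one of these two cases.

Suppose that $a\ge k-1$, and take $k-1$ points missed by one member of $\cA$. By (\ref{dual}), each member of $\cB$ misses at most one further point. By (\ref{miss}), the members of $\cB$ therefore miss at most $1+(k-1)/3$ points on average, which is the listed $\mu$. So the table still applies to both families if $a,b\ge k-1$.

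By symmetry we may now assume $b\le k-2$. Lemma \ref{size}(i) gives
\begin{equation}\label{Bbound}
|\cB|\le\tfrac{19}{64}\,\sigma\quad(k=3),\qquad|\cB|\le\tfrac{211}{256}\,\sigma\quad(k=4).
\end{equation}
If $A\in\cA_v$, then $|M(A)\cup M(B)|=k$ for some $B\in\cB$, by Lemma \ref{trace}. Hence $|M(A)|\ge k-b\ge2$. Also $A$ can belong to $\cA_v$ only for $v\in A\cap S$. So $A$ lies in at most $s-3$ of the families $\cA_v$, unless $|M(A)|=2$, in which case it lies in at most $s-2$. Lemma \ref{popular} now gives
\[
\tfrac23\,s\,|\cA|\le\sum_{v\in S}|\cA_v|\le(s-3)|\cA|+W_2 .
\]

For $k=3$ we have $s=6$, so $|\cA|\le W_2=135\,\theta_2$. By (\ref{sigma}), $\sigma\ge(27+27)\theta_2$. Thus $|\cA|\le\frac52\sigma$, and (\ref{Bbound}) gives $|\cA||\cB|\le\frac{95}{128}\sigma^2<\sigma^2$.

For $k=4$ we have $s=7$, so $|\cA|\le\frac32W_2=\frac{567}2\theta_2$. By (\ref{sigma}), $\sigma\ge(54+108+81)\theta_2$. Thus $|\cA|\le\frac76\sigma$, and (\ref{Bbound}) gives $|\cA||\cB|\le\frac{1477}{1536}\sigma^2<\sigma^2$. This completes the proof.
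\end{proof}

We obtain the independence number needed in \cite{WZ}, and a form of Hilton's theorem that requires no symmetry.

\begin{corollary}\label{hilton}
Let $\cH$ be $q$-thick with $q\ge\max\{t+1,4\}$, and let $\Delta=\Delta_t(\cH)$.
\begin{enumerate}
\item[\rm(i)] A $t$-intersecting subfamily of $\cH$ has at most $\Delta$ members. If $q\ge t+2$, only $t$-stars attain this bound.
\item[\rm(ii)] If $m\ge2$ and $\cA_1,\dots,\cA_m\subseteq\cH$ are pairwise cross-$t$-intersecting, then $\prod_i|\cA_i|\le\Delta^m$.
\item[\rm(iii)] If in addition $m\ge|\cH|/\Delta+1$, then $\sum_i|\cA_i|\le m\Delta$.
\end{enumerate}
All three bounds are attained by a largest $t$-star.
\end{corollary}

\begin{proof}
For (i), take $\cA=\cB$ in Theorem \ref{star}. For (ii), multiply its inequality over all pairs of indices.

For (iii), let $y=\max_i|\cA_i|$. We may assume $y>\Delta$. By Theorem \ref{star}, the sum is at most $f(y)=y+(m-1)\Delta^2/y$. The function $f$ is convex on $[\Delta,|\cH|]$. We have $f(\Delta)=m\Delta$ and
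\[
f(|\cH|)-m\Delta=(|\cH|-\Delta)\Bigl(1-\frac{(m-1)\Delta}{|\cH|}\Bigr)\le0 .
\]
Hence $f(y)\le m\Delta$.
\end{proof}

\section{Thickness of some classical systems}

For each system below, Theorem \ref{star} and Corollary \ref{hilton} apply when $q\ge\max\{t+1,4\}$. Theorem \ref{complete} describes the optimal pairs when $q\ge5$ and $t\le(q-1)(q-4)/6$. We begin with flag complexes.

\begin{proposition}\label{flag}
Let $(X,\mathfrak p)$ be a flag complex. Suppose that, for every maximal $A\in\mathfrak p$ and every $v\in A$, there are at least $q-1$ points $w\notin A$ with $A-v+w\in\mathfrak p$. Then every union of levels of $\mathfrak p$ is $q$-thick. In particular, the facets of a pure flag complex form a $q$-thick system if every ridge lies in at least $q$ facets.
\end{proposition}

\begin{proof}
Let $v\in A'\in\mathfrak p$, and extend $A'$ to a maximal set $A$. Take $w$ as in the statement. If $\{v,w\}\in\mathfrak p$, then every pair of points of $A\cup\{w\}$ belongs to $\mathfrak p$. This would give $A\cup\{w\}\in\mathfrak p$, contrary to maximality. So $w$ is incompatible with $v$. Also $A'-v+w$ belongs to $\mathfrak p$ and has the same size as $A'$. Hence (R) holds.
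\end{proof}

For every $t\ge3$, this gives the $t$-intersecting analogue of the conjecture in \cite{OSSS}, with the best possible number $t+1$ of facets on each ridge.

\begin{proposition}
The following systems are $q$-thick.
\begin{enumerate}
\item[\rm(i)] The chambers of a finite building, regarded as sets of vertices, if every panel lies in at least $q$ chambers.
\item[\rm(ii)] The dissections of a convex polygon into $(q+1)$-gons, regarded as sets of diagonals.
\item[\rm(iii)] The proper colourings of a graph from lists in which each vertex $u$ has at least $\deg(u)+q$ colours, regarded as sets of vertex--colour pairs.
\item[\rm(iv)] The signed sets $\{(x,f(x)):x\in F\}$, where $F$ ranges over an arbitrary finite family of finite sets and $f$ ranges over the maps $F\to[q]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We check (R). In (i), the other chambers on a panel replace a vertex by another of the same type, and two vertices of one type are incompatible. In (ii), deleting a diagonal leaves a $2q$-gon. Any of its $q$ long diagonals completes the dissection, and these cross one another. In (iii) and (iv), the colour or sign at any one place can be changed in at least $q-1$ ways.
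\end{proof}

For example, the complete flags of an $n$-dimensional vector space over the field with $Q$ elements form a $(Q+1)$-thick system. Let $t\le n-1$ and $Q\ge\max\{t,3\}$. A largest $t$-star is obtained by fixing the subspaces of dimensions $1,\dots,t$. So a family of complete flags, any two of which share $t$ proper nonzero subspaces, has at most
\[
\prod_{i=1}^{n-t}\frac{Q^i-1}{Q-1}
\]
members, whatever the value of $n$. Intersecting chains of subspaces were studied earlier by Czabarka \cite{Cz}. Part (iv) covers the signed sets of \cite{B2}.

Finally, Example \ref{ex2} gives the following.

\begin{proposition}\label{hered}
Let $\mathcal D$ be a hereditary family whose maximal members all have size at least $\nu$. Let $\cH$ be its $r$-th level, where $r\ge t$.
\begin{enumerate}
\item[\rm(i)] If $\nu\ge(\max\{t,3\}+3)r$, then every cross-$t$-intersecting pair in $\cH$ satisfies $|\cA||\cB|\le\Delta_t(\cH)^2$.
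\item[\rm(ii)] If $\nu\ge(\lceil\sqrt{6t}\,\rceil+6)r$, then every optimal pair has the form $(\cH_a(S),\cH_b(S))$ with $a+b=|S|-t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem \ref{star} with $q=\max\{t,3\}+1$, and Theorem \ref{complete} with $q=\lceil\sqrt{6t}\,\rceil+4$.
\end{proof}

We close with what is not proved here. Proposition \ref{hered}(i) does not reach the threshold $(t+1)(r-t+1)$ conjectured in \cite{B1}. Our arguments need $q\ge4$, so they do not cover $(q,t)=(3,1)$ or $(3,2)$, nor the conjecture of \cite{OSSS} itself, which is the case $(2,1)$. The symmetric group is not thick, because no single value of a permutation can be changed on its own. Our results therefore do not settle the finitely many cases left open by the complete intersection theorem for permutations \cite{KKLS}.

\end{document}
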